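\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\bk{{\bf k}}\def\bq{{\bf q}}\def\br{{\bf r}}
\def\bv{{\bf v}}\def\bb{{\bf b}}
\def\la{\langle}\def\ra{\rangle}
\begin{document}

\title{Viscosity spectral functions beyond the zeroth moment:\\
quantum lower bounds and new sum rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known viscosity sum rules of strongly interacting Fermi gases fix the total weights of the shear and bulk spectral functions $\eta(\omega)$ and $\zeta(\omega)$. We obtain exact results for two further moments. First, we prove that a thermally weighted inverse moment of $\eta(\omega)$ is at least $3\hbar n/20F$ in any non-relativistic fluid. Here $n$ is the density and $F$ is the Fano factor of the momentum anisotropy. For fermions, we use the Pauli principle to eliminate $F$ and bound a wave-vector average by the momentum distribution alone, at any interaction strength and temperature. The shear spectral function must therefore reach a height of order $\hbar n$, up to logarithms. Second, we use the operator product expansion to derive second-moment sum rules for $\eta(\omega)$ and $\zeta(\omega)$ throughout the BCS-BEC crossover. The bulk sum rule is purely thermodynamic, and the shear sum rule vanishes at unitarity.
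\end{abstract}
\maketitle

\section{Introduction}

The idea that quantum mechanics limits how well a fluid can flow has appeared in the theory of liquids~\cite{Eyring}, in nuclear physics~\cite{DG} and in string theory. Its best known form is the conjecture of Kovtun, Son and Starinets~\cite{KSS} that the ratio of shear viscosity to entropy density is at least $\hbar/4\pi k_B$. There are theoretical counterexamples to that form~\cite{Cohen}, and it remains unclear what kind of bound follows from a many-body Hamiltonian. Kinetic theory cannot decide the matter, because it fails in the fluids that would saturate such a bound.

Taylor and Randeria~\cite{TR} approached the problem through the spectral functions $\eta(\omega)$ and $\zeta(\omega)$. They derived sum rules for the zeroth moments, related the high-frequency tail of $\eta$ to Tan's contact $C$~\cite{Tan}, and asked whether such relations could lead toward a bound. The coefficients in the shear channel were corrected in Ref.~\cite{EHZ} and confirmed with the operator product expansion (OPE) through dimension five~\cite{Hofmann,GK}. The zeroth-moment sum rules have since been rederived~\cite{BGR,FN} and extended to two dimensions~\cite{TR2}, finite effective range~\cite{MZ} and anisotropic fluids~\cite{OMB}. The full spectral functions are known at high temperature~\cite{Nishida,virial}.

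A zeroth moment has the dimensions of a pressure and does not say where the weight lies, so it sets no scale for the viscosity. In this paper we study the inverse moment
\begin{equation}
I=\frac1\pi\int_0^\infty\frac{d\omega}{\omega}\,
\tanh\Big(\frac{\hbar\omega}{2k_BT}\Big)\,\eta(\omega),
\label{Idef}
\end{equation}
which has the dimensions of a viscosity and needs no subtraction. We also study the second moments. Our results are as follows.

\medskip
$\bullet$ For any Bose or Fermi fluid at any temperature,
\begin{equation}
I\ \ge\ \frac{3}{20}\,\frac{\hbar n}{F}.
\label{bound1}
\end{equation}
The number $F$ measures equal-time fluctuations of the directions of the particle momenta. It equals 1 for independent particles and 2 for a condensate of tightly bound pairs. The constant $3/20$ cannot be increased.

\medskip
$\bullet$ For fermions, $F$ can be eliminated. An explicit average $\overline I$ of the same moment over wave vectors satisfies
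\begin{equation}
\overline I\ \ge\ \frac{\hbar n_\sigma}{100\,\ln(4\bar k/k_F)}.
\label{bound2}
\end{equation}
Here $n_\sigma=k_F^3/6\pi^2$ is the density of one spin component, and $\bar k$ is a typical wave number no larger than the rms one. Nothing is assumed about the interaction strength or the correlations.

\medskip
$\bullet$ These inequalities give explicit lower bounds on the height of the shear spectral function, Eqs.~(\ref{height1}) and (\ref{height2}).

\medskip
$\bullet$ The zero-range Fermi gas with scattering length $a$ obeys, at every temperature,
\begin{align}
\frac1\pi\int_0^\infty d\omega\,\omega^2\,[\zeta(\omega)-\zeta_\infty(\omega)]
&=-\frac{1}{9m^2a^3}\Big(\frac{\partial\varepsilon}{\partial a}
+2\frac{\partial\varepsilon}{\partial r_e}\Big),
\label{SRz}\\
\frac1\pi\int_0^\infty d\omega\,\omega^2\,[\eta(\omega)-\eta_\infty(\omega)]
&=-\frac{C_2}{15\pi m^3a}.
\label{SRe}
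\end{align}
Here and below $\hbar=k_B=1$. The derivatives of the energy density $\varepsilon$ are taken at fixed density and entropy, and at zero effective range $r_e$. The ratio $C_2/m^2C$ is the mean squared internal energy of a pair at contact.

\medskip
$\bullet$ The tails $\eta_\infty$ and $\zeta_\infty$ are given in Eqs.~(\ref{taile}) and (\ref{tailz}). Their first corrections are fixed by $C$ and $\partial\varepsilon/\partial r_e$.

\medskip
To our knowledge these results are new. The inequalities are proved directly from the spectral representation. They constrain the spectral function, and they do \emph{not} by themselves bound the static viscosity. The sum rules rest on the same OPE as the known tails, together with published few-body scaling dimensions.

Section~\ref{sec:def} sets up the notation. Sections~\ref{sec:unc}--\ref{sec:height} prove the bounds. In Section~\ref{sec:ope} we carry the OPE through dimension nine, and in Section~\ref{sec:sr} we extract the sum rules. Section~\ref{sec:cross} evaluates them in the BCS-BEC crossover, Section~\ref{sec:comp} compares our bounds with earlier ones, and Section~\ref{sec:end} lists open questions. Three Appendices contain the algebra and an independent check.

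\section{Spectral functions and their moments}
\label{sec:def}

Consider a homogeneous, isotropic fluid in equilibrium, made of particles of mass $m$ with velocity-independent interactions. The volume $V$ is taken to infinity, and $\int_\bk\equiv\int d^3k/(2\pi)^3$. The exact eigenstates $|\alpha\ra$ have thermal weights $p_\alpha$ and energy differences $E_{\beta\alpha}=E_\beta-E_\alpha$. The momentum density is
$\hat{\bf g}_\bq=\sum_{\bk\sigma}\bk\,c^\dagger_{\bk-\bq/2,\sigma}c_{\bk+\bq/2,\sigma}$.
For a unit vector ${\bf e}\perp\bq$, define
\begin{equation}
\eta(q,\omega)=\frac{\pi\omega}{Vq^2}\sum_{\alpha\beta}(p_\alpha-p_\beta)\,
|\la\alpha|{\bf e}\cdot\hat{\bf g}_\bq|\beta\ra|^2\,\delta(\omega-E_{\beta\alpha}).
\label{kubo}
\end{equation}
This function is non-negative and even in $\omega$. Its $q\to0$ limit is the Kubo formula for $\eta(\omega)$~\cite{TR}.

For a smooth potential, the total weight $G(q)=(2/\pi)\int_0^\infty d\omega\,\eta(q,\omega)$ is a finite equal-time double commutator~\cite{TR}. We write $G$ for its $q\to0$ limit. For the zero-range gas with pressure $P$, one has instead~\cite{EHZ,Hofmann}
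\begin{equation}
\frac2\pi\int_0^\infty d\omega\Big[\eta(\omega)-\frac{C}{15\pi\sqrt{m\omega}}\Big]
=P-\frac{C}{4\pi ma}.
\label{known}
\end{equation}

Let $I(q)$ be the integral in Eq.~(\ref{Idef}) with $\eta(q,\omega)$ in place of $\eta(\omega)$. Throughout, $I$ means $\lim_{q\to0}I(q)$. At $T>0$ the kernel is continuous and decays as $1/\omega$. The limit can then be taken inside the integral if $G(q)$ is bounded, or if the $\omega^{-1/2}$ tail is uniform at small $q$. At $T=0$ the same is true unless weight collapses onto $\omega=0$, as it does in a Fermi liquid.

\section{Shear viscosity and the uncertainty principle}
\label{sec:unc}

For any two operators,
$\la[X,Y^\dagger]\ra=\sum_{\alpha\beta}(p_\alpha-p_\beta)X_{\alpha\beta}Y^*_{\alpha\beta}$.
If $h$ is a positive function of $\omega=|E_{\beta\alpha}|$, the Cauchy-Schwarz inequality gives
\begin{equation}
|\la[X,Y^\dagger]\ra|^2\le
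\Big(\sum_{\alpha\beta}|p_\alpha-p_\beta|\,h\,|X_{\alpha\beta}|^2\Big)
\Big(\sum_{\alpha\beta}|p_\alpha-p_\beta|\,h^{-1}|Y_{\alpha\beta}|^2\Big),
\label{CS}
\end{equation}
where terms with $p_\alpha=p_\beta$ are omitted. Choose
$h=\tanh(\omega/2T)=|p_\alpha-p_\beta|/(p_\alpha+p_\beta)$.
The last factor is then at most $\la\{Y,Y^\dagger\}\ra$. This is the uncertainty relation of Pitaevskii and Stringari~\cite{PS}. It is also a quantum Cram\'er-Rao inequality, since the first factor is proportional to the quantum Fisher information~\cite{Hauke}.

We apply it to $X={\bf e}\cdot\hat{\bf g}_\bq$ and to an operator $Y=A_\bq$ that detects how shear distorts the momentum distribution:
\begin{equation}
A_\bq=\sum_{\bk\sigma}f_\sigma(\bk)\,c^\dagger_{\bk-\bq/2,\sigma}c_{\bk+\bq/2,\sigma},
\qquad S_A(\bq)=\frac{\la\{A_\bq,A_\bq^\dagger\}\ra}{2V}.
\end{equation}
The real function $f_\sigma$ is arbitrary and may depend on $\bq$. By Eq.~(\ref{kubo}), the first factor in Eq.~(\ref{CS}) equals $2Vq^2I(q)$. The commutator does not involve the interaction. For either statistics it equals $V{\bf e}\cdot\bb(\bq)$, with
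\begin{equation}
\bb(\bq)=\sum_\sigma\int_\bk \bk_\perp\,n_{\bk\sigma}\,
[f_\sigma(\bk+\bq/2)-f_\sigma(\bk-\bq/2)].
\label{bdef}
\end{equation}
Here $\bk_\perp$ is the part of $\bk$ perpendicular to $\bq$. Taking ${\bf e}$ along $\bb$, we obtain
\begin{equation}
|\bb(\bq)|^2\le4q^2\,I(q)\,S_A(\bq).
\label{master}
\end{equation}

A scale-free choice of $f$ removes all dependence on the shape of $n_{\bk\sigma}$. Take $f=k_xk_y/k^2$ for every spin, with $f(0)=0$, and take $\bq$ along $y$. Then
\begin{equation}
k_x\frac{\partial f}{\partial k_y}=\frac{k_x^2}{k^2}\Big(1-\frac{2k_y^2}{k^2}\Big)
\end{equation}
is bounded in magnitude by 1, and its angular average is $1/3-2/15=1/5$. Dominated convergence gives $b_x/q\to n/5$. Particles at $\bk=0$ do not contribute, so for condensed bosons $n$ denotes the density outside the condensate.

The angular average of $f^2$ is $1/15$. We therefore define
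\begin{equation}
F=\frac{15}{n}\lim_{q\to0}S_A(\bq).
\end{equation}
Equation~(\ref{master}) becomes $(n/5)^2\le4I\,(nF/15)$, which proves Eq.~(\ref{bound1}). When correlations are integrable in space,
$F=(15/N)\la(\sum_ik_{ix}k_{iy}/k_i^2)^2\ra$,
where the sum runs over the $N$ particles. Thus $F$ can be obtained from the shot-to-shot noise of a momentum measurement.

To see that the constant is optimal, consider a condensate of non-interacting dimers at $T=0$, with a normalized $s$-wave internal state $\psi(r)$. The two atoms of a dimer have opposite momenta and equal values of $f$, so $F=2$. At small $q$, the operator $\hat g^x_\bq$ acts on a dimer at rest as $-iq\,yp_x$ in the relative coordinates. Hence
\begin{equation}
I=\frac n2\,\|yp_x\psi\|^2=\frac n{30}\int d^3r\,r^2|\psi'(r)|^2 .
\label{dimerI}
\end{equation}
By Hardy's inequality, the last integral has infimum $9/4$. This value is approached by nodeless functions, each of which is the ground state of some potential. Thus $I$ comes arbitrarily close to $3n/40=3n/20F$.

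\section{Shear viscosity and the Pauli principle}
\label{sec:pauli}

Equation~(\ref{bound1}) would allow a small $I$ if the momentum fluctuations were very large. For fermions they cannot be large over a whole range of wave vectors. We show this by summing Eq.~(\ref{master}) over $\bq$, much as Hohenberg summed the Bogoliubov inequality~\cite{Hohenberg}.

Fix one spin component, with momentum distribution $n_k\le1$, and define
\begin{equation}
U(\kappa)=\int_\bk n_k\,\frac{k^2}{\kappa^2}\,e^{-k^2/\kappa^2}.
\end{equation}
This counts the particles with wave numbers near $\kappa$. It vanishes as $\kappa\to0$ and as $\kappa\to\infty$, so it has a maximum $U_*$ at some $\kappa_*$.

Introduce the normalized orbital
\begin{equation}
\phi(\bk)=4\pi^{3/4}\kappa^{-5/2}\,k_z\,e^{-k^2/2\kappa^2}
\end{equation}
and its occupation $B=d^\dagger d$, where $d=V^{-1/2}\sum_\bk\phi(\bk)c_\bk$. Its mean value is
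\begin{equation}
\la B\ra=\frac{16\pi^{3/2}}{3\kappa^3}U(\kappa)\ \le\
Q\equiv\frac{16\pi^{3/2}}{3\kappa^3}U_* .
\end{equation}
With $f(\bk)=\phi(\bk-\bq/2)\phi(\bk+\bq/2)$ for this spin component, we have $B=V^{-1}\sum_\bq A_\bq$. Translation invariance gives $\la B^2\ra=V^{-1}\sum_\bq S_A(\bq)$, and the Pauli principle gives $B^2=B$. Dropping the non-negative $\bq=0$ term, we find
\begin{equation}
\int_\bq S_A(\bq)\le Q.
\label{pauli}
\end{equation}

Let $\bv(\bq)$ be any real transverse field, and define
\begin{equation}
\ell=\int_\bq\bv\cdot\bb,\qquad D=\int_\bq q^2|\bv|^2,\qquad
\overline I=\frac1D\int_\bq q^2|\bv|^2I(q).
\label{avg}
\end{equation}
Equation~(\ref{master}) implies $|\ell|\le2\int_\bq q|\bv|\sqrt{IS_A}$. The Cauchy-Schwarz inequality and Eq.~(\ref{pauli}) then give $\ell^2\le4DQ\,\overline I$. Only the momentum distribution enters $\ell$ and $Q$.

For a parameter $0<t<1$, we choose $\kappa^2=(1-t/2)\kappa_*^2$ and
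\begin{equation}
\bv(\bq)=q_z\,(q^2\hat{\bf z}-q_z\bq)\,\exp\Big[-\frac{(1-t)q^2}{2t\kappa^2}\Big].
\label{vdef}
\end{equation}
The integrals are Gaussian and are done in Appendix~\ref{app:gauss}. The result is
\begin{equation}
\overline I\ \ge\ \frac{\ell^2}{4DQ}=c(t)\,U_*,\qquad
c(t)=\frac{512}{525}\,\frac{t^{3/2}(1-t)^{11/2}}{(1-t/2)^2}.
\label{boundU}
\end{equation}
The average has radial weight proportional to $q^{10}e^{-5q^2/q_0^2}$, which peaks at $q_0=\kappa\sqrt{5t/(1-t)}$. From now on we take $t=1/4$, for which $c>0.0327$ and $q_0\simeq1.2\kappa_*$. Smaller values of $t$ give bounds at longer wavelengths, with a constant that falls as $(q_0/\kappa_*)^3$.

It remains to bound $U_*$. Define $\bar k$ by $\int_\bk n_ke^{-k^2/4\bar k^2}=e^{-1/4}n_\sigma$. Jensen's inequality shows that $\bar k$ is at most the rms wave number. Unlike the latter, it is finite for zero-range interactions. Integrating $U$ over scales and using $n_k\le1$, we obtain
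\begin{equation}
U_*\ln\frac{4\bar k}{k_F}\ge\int_{k_F/2}^{2\bar k}\frac{d\kappa}{\kappa}\,U(\kappa)
=\frac12\int_\bk n_k\big(e^{-k^2/4\bar k^2}-e^{-4k^2/k_F^2}\big)
\ge\frac{n_\sigma}{2}\Big(e^{-1/4}-\frac{3\sqrt\pi}{32}\Big).
\end{equation}
The right-hand side exceeds $0.306\,n_\sigma$. Its positivity also shows that $2\bar k>k_F/2$. Together with Eq.~(\ref{boundU}), this proves Eq.~(\ref{bound2}).

\section{Height of the spectral function}
\label{sec:height}

The kernel in Eq.~(\ref{Idef}) gives equal weight to each decade of frequency above $T$. A spectral function can therefore stay far below $I$ only by extending over many decades. We now make this quantitative for $T>0$.

For a smooth potential, the total weight $G$ limits the number of decades. Split the integral at $\Omega\ge2T$ and use $\tanh x\le\min(x,1)$. This gives
\begin{equation}
I\le\frac1\pi\Big(1+\ln\frac{\Omega}{2T}\Big)\max_{\omega\le\Omega}\eta(\omega)+\frac{G}{2\Omega}.
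\label{split}
\end{equation}
Set $I_0=3n/20F$ and $\Omega=G/I_0$. This choice is allowed because $I_0\le I\le G/4T$. We find
\begin{equation}
\max_{\omega\le\Omega}\eta(\omega)\ \ge\
\frac{3\pi}{40F}\,\frac{n}{1+\ln(10FG/3nT)}.
\label{height1}
\end{equation}
Whenever $\eta(\omega)$ is largest at $\omega=0$, as it is for a Drude peak, Eq.~(\ref{height1}) bounds the static viscosity. For fermions one may instead average Eq.~(\ref{split}) over $q$ and take $I_0=cU_*$.

For the zero-range gas $G$ is infinite, so we limit the bandwidth of $B$ instead. In Eq.~(\ref{CS}), take $X=V^{-1}\sum_\bq\bv\cdot\hat{\bf g}_\bq$, $Y=B$ and $h^{-1}=\coth(\omega/2T)+\omega/\Omega$. Choose $\Omega$ so that $\la[B,[H,B]]\ra\le2Q\Omega$. The second factor in Eq.~(\ref{CS}) is then at most $4Q$. Since $h\le\min(\omega/2T,1,\Omega/\omega)$, we have
$\int_0^\infty h\,d\omega/\omega\le2+\ln_+(\Omega/2T)$,
where $\ln_+x=\max(\ln x,0)$. It follows that
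\begin{equation}
\ell^2\le\frac{8DQ}{\pi}\Big(2+\ln_+\frac{\Omega}{2T}\Big)\,
\overline{\max_\omega\eta(q,\omega)},
\label{ell2}
\end{equation}
with the average defined in Eq.~(\ref{avg}).

We next find an admissible $\Omega$, taking $B$ to refer to spin $\uparrow$. The kinetic energy contributes
$2\bar\epsilon\la B\ra-\int_\bk n_k\phi^2k^2/m\le2\bar\epsilon Q$
to the double commutator, where $\bar\epsilon=5\kappa^2/4m$ is the mean kinetic energy of the orbital.

On a fine lattice the interaction is $H_{\rm int}=u\int d^3r\,O^\dagger O$, with $O=\psi_\downarrow\psi_\uparrow$, $u<0$ and $C=m^2u^2\la O^\dagger O\ra$~\cite{BP,WC}. Let $O'=[O,B]=\phi(\br)\psi_\downarrow(\br)d$, so that $[O',B]=O'$. Then
\begin{equation}
\la[B,[H_{\rm int},B]]\ra
=u\int d^3r\,\la2O'^\dagger O'-O^\dagger O'-O'^\dagger O\ra
\le\frac{2\sqrt{Cn_\downarrow}}{m}\int d^3r\,|\phi(\br)| .
\end{equation}
We dropped the first term, which is non-positive. On the others we used the Cauchy-Schwarz inequality and $\la O'^\dagger O'\ra\le|\phi(\br)|^2n_\downarrow$.

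The last integral equals $4\sqrt2\,\pi^{1/4}\kappa^{-3/2}$. Using $\kappa<\kappa_*$ and $c>1/31$ in Eq.~(\ref{ell2}), we arrive at
\begin{equation}
\overline{\max_\omega\eta(q,\omega)}\ \ge\
\frac{\pi U_*}{62\,[2+\ln_+(\Omega/2T)]},\qquad
\Omega=\frac{5\kappa_*^2}{4m}+0.26\,\frac{\sqrt{Cn_\downarrow\kappa_*^3}}{mU_*}.
\label{height2}
\end{equation}
This holds for every scattering length, in both the normal and superfluid phases. Its right-hand side is determined entirely by the momentum distributions.

\section{High-frequency expansion for the dilute Fermi gas}
\label{sec:ope}

We turn to the second moments of the zero-range gas at $q=0$, and set $m=1$. The spectral functions are $\eta={\rm Im}\chi_\eta/\omega$ and $\zeta={\rm Im}\chi_\zeta/\omega$. Here $\chi_\eta(z)$ and $\chi_\zeta(z)$ are the retarded correlators, per unit volume, of $\sum_ik_{ix}k_{iy}$ and of $\int d^3r\,\Phi^\dagger\Phi/12\pi a$, respectively~\cite{Nishida}. The pair field is $\Phi=u\psi_\downarrow\psi_\uparrow$.

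We use the OPE in its standard form~\cite{BP,Hofmann,GK}. At large $|z|$, including the real axis, each correlator is a constant plus an asymptotic series in expectation values of local operators. An operator of scaling dimension $\Delta$ enters $\chi_\eta$ at order $|z|^{(5-\Delta)/2}$ and $\chi_\zeta$ at order $a^{-2}|z|^{(3-\Delta)/2}$, with corrections in powers of $1/a\sqrt z$. The coefficients do not depend on the state, so few-body matrix elements determine them.

A second moment is governed by the $z^{-2}$ term. We therefore need all scalar operators with $\Delta\le9$, and we classify them by the number of particles they annihilate.

\emph{One particle.} For a single particle the shear stress is conserved and $\Phi^\dagger\Phi$ vanishes. All one-body coefficients are zero.

\emph{Two particles.} The center-of-mass part of the stress is conserved, so the retarded commutators act only on the relative motion. Their scalar parts are diagonal in the partial wave $l$. Operators with $l\ge1$ have $\Delta\ge6+2l$. The odd waves are free and couple only to one another, so their coefficients vanish. The $d$ wave first enters at $\Delta=10$. Up to total derivatives, which vanish in equilibrium, only the $s$-wave operators remain:
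\begin{equation}
C_j={\rm Re}\,\big\la\Phi^\dagger\,(i\partial_t+\nabla^2/4)^j\,\Phi\big\ra,
\qquad\Delta=4+2j,\qquad j=0,1,2 .
\end{equation}
Time evolution here is generated by $H$, without a chemical potential. In a two-body state of relative energy $E$, one has $C_j=E^j|\Phi|^2$. The first two of these quantities are thermodynamic, by the relations of Tan~\cite{Tan} and of Werner and Castin~\cite{WC}:
\begin{equation}
C_0=C=4\pi a^2\frac{\partial\varepsilon}{\partial a},\qquad
C_1=8\pi\frac{\partial\varepsilon}{\partial r_e}.
\label{thermo}
\end{equation}

\emph{Three or more particles.} These dimensions are known from the unitary few-body problem~\cite{NS,WL}. The lowest belongs to the three-body contact $C_{\rm 3b}$, which has recently been measured~\cite{Heintze}. It has $\Delta=2s+5=8.545$, with $s=1.7727$. The next three-body scalar has $\Delta=9.33$, and operators with four or more particles start at $\Delta=10.02$. Since $8<2s+5$, the operators $C_1$ and $C_2$ need no three-body subtraction.

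Operators with three or more particles thus contribute $|z|^{-s}$ and $O(|z|^{-2.16})$ to $\chi_\eta$, and $O(|z|^{-s-1})$ to $\chi_\zeta$. \emph{None of them produces a $z^{-2}$ term.} That term is fixed by the two-body problem, even in a dense gas.

In Appendix~\ref{app:two} we calculate the exact responses of an $s$-wave pair of energy $E$:
\begin{align}
\chi_\eta(z)&={\rm const}+\frac{|\Phi|^2}{15\pi z^2}
\Big[\frac{2E^2}{a}-\sum_\pm(-E\mp z)^{5/2}\Big],
\label{chie}\\
\chi_\zeta(z)&=\frac{|\Phi|^2}{36\pi a^2}\sum_\pm\frac{1}{\sqrt{-E\mp z}-1/a}.
\label{chiz}
\end{align}
The many-body series follow by expanding in $E$ and replacing $E^j|\Phi|^2$ by $C_j$. Their imaginary parts give $\eta=\eta_\infty+O(\omega^{-3.16})$ and $\zeta=\zeta_\infty+O(\omega^{-7/2})$, where
\begin{align}
\eta_\infty(\omega)&=\frac{1}{15\pi\sqrt\omega}
\Big[C+\frac{5C_1}{2\omega}+\frac{15C_2}{8\omega^2}\Big]
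+\frac{\gamma\,C_{\rm 3b}}{\omega^{s+1}},
\label{taile}\\
\zeta_\infty(\omega)&=\frac{1}{36\pi a^2\omega^{3/2}}
\Big[C-\frac{C_1/2+C/a^2}{\omega}\Big].
\label{tailz}
\end{align}
The terms proportional to $C$ agree with Refs.~\cite{Hofmann,GK}. Maki and Zhang~\cite{MZ} found $C_1$ in a bulk tail that vanishes with the effective range, whereas the terms above survive at zero range.

We have not calculated the pure number $\gamma$. It does not enter the right-hand sides of the sum rules, and the corresponding subtraction is uniquely fixed by requiring convergence.

\section{Second-moment sum rules}
\label{sec:sr}

Let $\varrho$ stand for $\eta$ or $\zeta$. The once-subtracted dispersion relation is
\begin{equation}
\chi(i\nu)={\rm const}-\frac2\pi\int_0^\infty d\omega\,\frac{\nu^2\varrho(\omega)}{\omega^2+\nu^2}.
\end{equation}
The $\omega^{-1/2}$ term of $\varrho_\infty$, if present, contributes a multiple of $\nu^{1/2}$. The rest of $\varrho$ is integrable. For that part we may replace $-\nu^2$ in the numerator by $\omega^2$, which changes only the constant. Each remaining power $\omega^{-p}$ in $\varrho_\infty$ has $1<p<3$ and contributes a multiple of $\nu^{1-p}$, by scaling.

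Finally, $\omega^2(\varrho-\varrho_\infty)$ is integrable at both ends. By dominated convergence, its contribution to $\chi(i\nu)$ is
\begin{equation}
\frac{2}{\pi\nu^2}\int_0^\infty d\omega\,\omega^2(\varrho-\varrho_\infty)+o(\nu^{-2}).
\end{equation}
Hence $(1/\pi)\int_0^\infty d\omega\,\omega^2(\varrho-\varrho_\infty)$ equals $-1/2$ times the coefficient of $z^{-2}$ in $\chi(z)$.

In Eq.~(\ref{chie}), the sum produces only half-integer powers of $z$. The $z^{-2}$ coefficient is therefore $2C_2/15\pi a$, which gives Eq.~(\ref{SRe}).

In Eq.~(\ref{chiz}), write $1/(\sqrt{-w}-1/a)=-(\sqrt{-w}+1/a)/(w+a^{-2})$. The integer powers come from
\begin{equation}
-\frac1a\sum_\pm\frac1{E+a^{-2}\pm z}=\frac{2(E+a^{-2})}{az^2}+O(z^{-4}).
\end{equation}
Therefore
\begin{equation}
\frac1\pi\int_0^\infty d\omega\,\omega^2(\zeta-\zeta_\infty)
=-\frac{C_1+C/a^2}{36\pi a^3}.
\label{SRz2}
\end{equation}
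Inserting Eq.~(\ref{thermo}) and restoring $m$ gives Eq.~(\ref{SRz}).

The bulk sum rule tests physics that the leading tail does not. If a close pair were uncorrelated with the other atoms, a term proportional to $nC$ could appear with $\Delta=7$. It would enter $\chi_\zeta$ precisely at order $z^{-2}$. In the exact theory, three-body correlations raise this dimension to $8.545$. An approximation can thus reproduce the contact tail and still violate Eq.~(\ref{SRz2}).

\section{Results through the BCS-BEC crossover}
\label{sec:cross}

In the BEC limit at $T=0$, we have $C=4\pi n/a$ and $C_j=(-a^{-2})^jC$. Above the threshold $\omega=a^{-2}$, the spectral functions are
\begin{equation}
\eta(\omega)=\frac{C}{15\pi}\frac{(\omega-a^{-2})^{5/2}}{\omega^3},\qquad
\zeta(\omega)=\frac{C}{36\pi a^2}\frac{(\omega-a^{-2})^{1/2}}{\omega^2}.
\end{equation}
Direct integration gives the subtracted second moments $-C/15\pi a^5$ and $0$, in agreement with Eqs.~(\ref{SRe}) and (\ref{SRz2}). It also reproduces Eq.~(\ref{known}) with $P=0$.

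The inverse moment in this limit is $I=Ca/48\pi=n/12$. Equation~(\ref{dimerI}) with $\psi\propto e^{-r/a}/r$ gives the same value. The bound in Eq.~(\ref{bound1}) is $3n/40$, which is $90\%$ of the exact answer. In the classical ideal gas, $I=G/4T=n/4$ and the bound is $60\%$ of the exact answer.

At unitarity, Eq.~(\ref{SRe}) becomes
\begin{equation}
\int_0^\infty d\omega\,\omega^2\,[\eta(\omega)-\eta_\infty(\omega)]=0
\end{equation}
at all temperatures. The same relation holds for the contact spectral function $\lim_{|a|\to\infty}a^2\zeta(\omega)$.

Published Monte Carlo results for the unitary ground state give $C\simeq0.115k_F^4$~\cite{GSC} and $\partial\varepsilon/\partial r_e=0.12(3)\times\frac35n\epsilon_Fk_F$~\cite{CGSZ}. These imply $C_1=0.031(8)k_F^6$ and
\begin{equation}
\eta(\omega)\simeq\frac{C}{15\pi\sqrt{m\omega}}\Big[1+1.3(3)\,\frac{\epsilon_F}{\omega}\Big].
\end{equation}
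The known tail is approached from above, and the correction is still about $13\%$ at $\omega=10\epsilon_F$.

\section{Comparison with other viscosity bounds}
\label{sec:comp}

Earlier arguments address the static viscosity, but they involve approximations. Danielewicz and Gyulassy~\cite{DG} apply the uncertainty principle to a quasiparticle mean free path. The fluctuation bounds of Ref.~\cite{fluct} use one-loop hydrodynamics with a cutoff. Our inequalities need neither, but they apply to an integral over frequency.

The closest exact result we know is that of Dalfovo and Stringari~\cite{DS}. They bound the static transverse response of helium by other moments of the same spectral function. Equation~(\ref{boundU}) requires no information about that function.

The density in our bounds cannot be replaced by the entropy density. In the classical ideal gas $I=n/4$, while the entropy per particle is unbounded. Nor do the bounds conflict with the argument of Ref.~\cite{TR} that $\eta(0)$ vanishes in a superfluid ground state. They show that the required weight then lies at nonzero frequency, as it does for the dimer condensate.

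\section{Conclusions}
\label{sec:end}

Quantum mechanics does impose a scale $\hbar n$ on the shear response of a Fermi fluid, and the quantity it constrains is the inverse moment of the spectral function. For the zero-range gas, the second moments provide two further exact constraints for approximate theories and for the analytic continuation of Monte Carlo data.

Three questions remain open. We have no general upper bound on $F$, so our result at strictly $q=0$ requires this one static input. A bound on $\eta(0)$ would follow from Eq.~(\ref{height1}) if one could show when $\eta(\omega)$ peaks at zero frequency. Lastly, a three-body calculation of $\gamma$ would connect the shear tail to the measured three-body contact.

\appendix

\section{Gaussian integrals}
\label{app:gauss}

Set $\kappa=1$ and $\mu=1-t/2$. Since $\phi$ is odd and $n_k$ is even, Eq.~(\ref{bdef}) gives $\bb=2\int_\bk\bk_\perp n_k\phi(\bk)\phi(\bk+\bq)$. Inserting Eq.~(\ref{vdef}) and substituting $\bq=\boldsymbol\xi-t\bk$, we obtain
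\begin{equation}
\ell=32\pi^{3/2}\Big(\frac{t}{2\pi}\Big)^{3/2}\int_\bk n_k\,k_z\,e^{-\mu k^2}M(\bk).
\end{equation}
Here $M$ is the average of $q_z(k_z+q_z)(q^2k_z-q_z\bq\cdot\bk)$ over a centered Gaussian vector $\boldsymbol\xi$ with variance $t$ per component. In terms of $\boldsymbol\xi$, this polynomial is
\begin{equation}
\big[\xi_z^2+(1-2t)k_z\xi_z-t(1-t)k_z^2\big]
\big[\xi^2k_z-\xi_z\boldsymbol\xi\cdot\bk+t(k^2\xi_z-k_z\boldsymbol\xi\cdot\bk)\big].
\end{equation}
Its average is $M=t^2k_z[2+(1-2t)k^2-(3-4t)k_z^2]$. The angular average of $k_zM$ is then $(2t^2/15)\,k^2(5-2\mu k^2)$.

Let $x=\mu k^2=k^2/\kappa_*^2$. The condition $U'(\kappa_*)=0$ reads $\int_\bk n_kx^2e^{-x}=U_*$, so $\int_\bk n_k\,x(5-2x)e^{-x}=3U_*$. Hence
\begin{equation}
\ell=\frac{16\sqrt2}{5}\,\frac{t^{7/2}}{\mu}\,U_* .
\end{equation}
With $\lambda=(1-t)/t$, we have $|\bv|^2=q^6\cos^2\theta\sin^2\theta\,e^{-\lambda q^2}$, and so
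\begin{equation}
D=\frac{1}{15\pi^2}\int_0^\infty dq\,q^{10}e^{-\lambda q^2}
=\frac{63}{64\,\pi^{3/2}\lambda^{11/2}}.
\end{equation}
Thus $4DQ=21U_*\lambda^{-11/2}$, and Eq.~(\ref{boundU}) follows.

\section{Two-body response}
\label{app:two}

The relative Hamiltonian is $H=k^2+u|\theta\ra\la\theta|$, where $\la\bk|\theta\ra=\Theta(\Lambda-k)$ and $1/u=1/4\pi a-\Lambda/2\pi^2$. An $s$-wave eigenstate obeys $(k^2-E)|\psi\ra=-\Phi|\theta\ra$, with $\Phi=u\la\theta|\psi\ra$. Its response to an operator $X$ is $\chi(z)=\sum_\pm\la X(H-E\mp z)^{-1}X\ra$. We also need
\begin{equation}
L(w)=\la\theta|(k^2-w)^{-1}|\theta\ra
=\frac{\Lambda}{2\pi^2}-\frac{\sqrt{-w}}{4\pi}+O(1/\Lambda).
\end{equation}

The contact operator $u^2|\theta\ra\la\theta|$ maps $|\psi\ra$ to $u\Phi|\theta\ra$. As $\Lambda\to\infty$,
\begin{equation}
u^2\la\theta|(H-w)^{-1}|\theta\ra=u-\frac1{1/u+L(w)}\ \to\ \frac{4\pi}{\sqrt{-w}-1/a}.
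\end{equation}
Dividing by $(12\pi a)^2$ gives Eq.~(\ref{chiz}).

The relative shear stress is $X=2k_xk_y$. Since $\la\theta|X|\psi\ra=0$, we have $[H,X]|\psi\ra=-\Phi X|\theta\ra$. This is a $d$ wave and propagates freely. The identity $z^2\chi_{XX}=\chi_{\dot X\dot X}-\la[X,[H,X]]\ra$ therefore reads
\begin{equation}
z^2\chi_\eta=|\Phi|^2\sum_\pm\la\theta|\frac{X^2}{k^2-E\mp z}|\theta\ra
+2\,{\rm Re}\,\Phi^*\la\theta|X^2|\psi\ra .
\end{equation}
The angular average of $X^2$ is $4k^4/15$. In the first term we use $k^4/(k^2-w)=k^2+w+w^2/(k^2-w)$. In the second, the Schr\"odinger equation gives $\la\theta|k^4|\psi\ra=\Phi\,[E^2/u-\la\theta|k^2+E|\theta\ra]$. The terms containing $\la\theta|k^2+E|\theta\ra$ cancel, leaving
\begin{equation}
z^2\chi_\eta=\frac{4|\Phi|^2}{15}\Big[\frac{2E^2}{u}+\sum_\pm(E\pm z)^2L(E\pm z)\Big].
\end{equation}
The terms proportional to $\Lambda E^2$ also cancel. The result is Eq.~(\ref{chie}), with the constant equal to $4\Lambda|\Phi|^2/15\pi^2$.

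\section{Check in the virial expansion}

Here we verify both sum rules by integrating known spectral functions. Let $\rho(E)={\rm Im}\,[\sqrt{-E-i0}-1/a]^{-1}$, which includes the bound state when $a>0$, and let $\rho_d(E)=E^{5/2}\Theta(E)$. At second order in the fugacity, $C_j={\cal N}\int dE\,e^{-E/T}E^j\rho(E)$ with a common constant ${\cal N}$. For $\omega>0$ and $E'=E+\omega$, the results of Ref.~\cite{Nishida} are
\begin{align}
\omega\,\zeta&=\frac{\cal N}{36\pi a^2}\int dE\,(e^{-E/T}-e^{-E'/T})\,\rho(E)\rho(E'),\\
\omega^3\eta&=\frac{\cal N}{15\pi}\int dE\,(e^{-E/T}-e^{-E'/T})\,
[\rho(E)\rho_d(E')+\rho_d(E)\rho(E')].
\end{align}
At this order, subtracting the tails amounts to discarding half-integer powers of an upper cutoff. We denote this finite part by f.p.

Exchanging $E$ and $E'$ in the second Boltzmann factor gives
\begin{equation}
{\rm f.p.}\!\int_0^\infty\! d\omega\,\omega^2\zeta
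=\frac{\cal N}{36\pi a^2}\int dE\,e^{-E/T}\rho(E)\;{\rm f.p.}\!\int dE'\,(E'-E)\rho(E').
\end{equation}
For either sign of $a$, we have ${\rm f.p.}\int dE'\rho=\pi/a$ and ${\rm f.p.}\int dE'E'\rho=-\pi/a^3$. The inner integral is $-\pi(E+a^{-2})/a$, which reproduces Eq.~(\ref{SRz2}).

Similarly,
\begin{equation}
{\rm f.p.}\!\int_0^\infty\! d\omega\,\omega^2\eta
=\frac{\cal N}{15\pi}\,{\rm f.p.}\!\iint dE\,dE'\,\rho(E)\rho_d(E')\,
\frac{e^{-E/T}-e^{-E'/T}}{E'-E}.
\end{equation}
We separate the two exponentials using principal values. In the first term, the $E'$ integral vanishes for $E>0$ and equals $-\pi E^2/a$ at the bound state. In the second, the Kramers-Kronig relation gives
\begin{equation}
\rho_d(E')\,{\cal P}\!\int dE\,\frac{\rho(E)}{E-E'}=-\frac{\pi}{a}\,E'^2\rho(E')
\qquad(E'>0).
\end{equation}
The bound-state and continuum parts add up to $-C_2/15a$, which reproduces Eq.~(\ref{SRe}).

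\end{document}
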